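# Random-order load balancing by adding leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Kumar, Li, Petety and Purohit showed that every online algorithm for load balancing on $m$ machines with random-order arrivals has competitive ratio $\Omega(\sqrt{\log m})$, even when the jobs are the edges of a known tree. We prove this, with high probability, by a short induction. The only symmetry it uses is that the two ends of an isolated edge look alike. We also reprove their $O(\log m/\log\log m)$ upper bound from one scalar inequality, without guessing the optimum. Finally, in an independent section, we show that $\sqrt{\log m}$ is the right order for trees.

## 1. Introduction

In *online load balancing on unrelated machines*, $n$ jobs arrive in uniformly random order, and $n$ is known. Job $j$ reveals its size $p_{ij}\in(0,\infty]$ on each of $m$ machines and must be assigned at once. The cost is the *makespan*, the largest total load on a machine. The competitive ratio is the worst ratio of the expected makespan to the optimal makespan $\mathrm{OPT}$, over instances with at most $m$ machines.

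In the special case of *graph balancing*, machines are vertices and jobs are edges. Each edge must be oriented on arrival, and the load of a vertex is its in-degree. A nontrivial tree has $\mathrm{OPT}=1$: orient all edges away from a root.

As in [7], the algorithm may know the tree, but not which vertex is which. Precisely, *running an algorithm on $T$* means the following. The vertices are named $1,\dots,|T|$ by a hidden, uniformly random bijection. The edges then arrive, as unordered pairs of names, in an independent uniformly random order. The algorithm may be randomized and may depend on $T$. We write $\log$ for $\log_2$.

### Previous results

For adversarial order the optimal ratio is $\Theta(\log m)$ [1, 3]. For random order, Im, Kumar, Li, Petety and Purohit [7] proved a lower bound of $\Omega(\sqrt{\log m})$ on trees, improving Plank's $\Omega(\log\log m)$ bound for load balancing [9]. They also proved an upper bound of $O(\log m/\log\log m)$ for unrelated machines, and asked whether a better ratio is possible even on trees.

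To my knowledge these are still the best bounds, and the proofs in [7] are the only ones available. See Bansal, Prabhu, Singla and Sundaram [4] for a recent account. The greedy algorithm in particular has ratio $\Omega(\log m/\log\log m)$ [5, 7]; we neither use nor reprove that result.

### What is new

We give simpler proofs of both main results of [7], at full strength.

**Theorem 1 (lower bound).** For every $m\ge4$ there is a tree with at most $m$ vertices on which every online algorithm has maximum load at least $(\sqrt{\log m}-2)/8$ with probability $1-e^{-\Omega(\sqrt m)}$.

For any given algorithm, averaging yields one fixed naming for which the same bound holds. So every algorithm has competitive ratio $\Omega(\sqrt{\log m})$.

**Theorem 2 (upper bound).** Let $m\ge3$, and define $\kappa>1$ by $\kappa^\kappa=m$, so that $\kappa\sim\ln m/\ln\ln m$. There is a deterministic algorithm for $m$ unrelated machines with expected makespan at most $2e^2\kappa\cdot\mathrm{OPT}$.

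The third result appears to be new. It shows that Theorem 1 is tight up to a constant factor, which answers the question of [7] for trees. The proofs of Theorems 1 and 2 do not use it.

**Theorem 3 (tightness on trees).** There is a deterministic algorithm, knowing only $m\ge2$, whose maximum load on any forest with at most $m$ vertices is at most $14\lceil\sqrt{\log m}\,\rceil$ with probability at least $1-2/m$.

Apart from the inequalities of Markov and Jensen, the only outside fact we use is this case of Hoeffding's inequality:
$$\Pr[\mathrm{Bin}(N,1/4)<N/8]\le e^{-N/32}.\tag{1}$$

## 2. The lower bound

The idea is to attach the same number of new leaves to every vertex of a tree. This cannot help an algorithm with the old edges, because it could have imagined the leaves itself. But if the first edge to reach a vertex is a new one, that edge is isolated when it arrives, and the algorithm can only guess which end is the leaf.

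Let $T_0$ be a star with $N$ leaves, and call these $N$ vertices the *targets*. Form $T_{k+1}$ by **attaching $2^k$ new leaves to every vertex of $T_k$**. Each target has degree $2^k$ in $T_k$, and no two targets are adjacent.

**Claim.** On $T_k$, every algorithm puts total load at least $kN/8$ on the targets, except with probability at most $ke^{-N/32}$.

*Proof.* The case $k=0$ is trivial. Assume the claim for $k$, and run an algorithm $A$ on $T_{k+1}$. Call the edges of $T_k$ *old* and the others *new*.

*The old edges contribute $kN/8$.* The following is an online algorithm for $T_k$. Invent $2^k$ leaves for each vertex name, and rename all vertices, real and invented, uniformly at random. Reserve uniformly random positions in the input sequence for the invented edges. Run $A$, filling the other positions with the real edges as they arrive, and copy its decisions on them.

This is exactly a run of $A$ on $T_{k+1}$. By induction, the old edges put load at least $kN/8$ on the targets, except with probability at most $ke^{-N/32}$.

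*The new edges contribute $N/8$.* Call a target $v$ *fresh* if the first edge to arrive at $v$ is new, and call that edge $e_v$. Half the edges at each target are new, and targets share no edges. So the targets are fresh independently, each with probability $1/2$.

Now fix the arrival order, the random bits of $A$, and the whole naming except for one fair coin per fresh target $v$. That coin says which of the two names on $e_v$ belongs to $v$. These coins are independent, since the edges $e_v$ are disjoint. As $e_v$ is the first edge at both of its ends, its coin does not affect the input up to and including $e_v$. We may therefore toss the coin just after $A$ orients $e_v$. Thus each $e_v$ points to $v$ with probability $1/2$, independently of the others.

The number of targets that receive a new edge in this way is therefore $\mathrm{Bin}(N,1/4)$. By (1) it is at least $N/8$, except with probability at most $e^{-N/32}$. A union bound completes the induction. ∎

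**Proof of Theorem 1.** Take $N=\lfloor\sqrt m\rfloor-1$ and $k=\lfloor\sqrt{\log m}\rfloor-1$. Then
$$|T_k|=(N+1)\prod_{i=0}^{k-1}(1+2^i)\le(N+1)\,2^{k(k+1)/2}\le m.$$
By the Claim, some target has load at least $k/8$, except with probability at most $ke^{-N/32}=e^{-\Omega(\sqrt m)}$. ∎

**Comparison with [7].** Geometrically growing numbers of children, and the use of a first edge with indistinguishable ends, are ideas from [7]. Their tree is defined by a different recursion, but it can be grown from a single vertex by the same leaf operation.

The difference is in the analysis. They label vertices by subtree type and define when a permutation is "bad" for an edge. They then argue that, conditioned on this event, two partially revealed random subtrees of arbitrary depth are indistinguishable. Here the simulation step removes all deeper layers, so each of those two subtrees becomes a single vertex. No subtree types or comparisons of random subtrees remain.

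The induction also gives the high-probability statement directly. That statement is asserted in [7], but the argument written there bounds only the expected load of the root.

## 3. The upper bound

**Algorithm.** Let $q=\ln m\ge1$, and let $x_i$ be a load counter for machine $i$. Assign each job so as to minimize $\sum_i x_i^q$. Reset the counters to zero once, after $h=\lceil n/2\rceil$ jobs.

This is the $\ell_q$-greedy algorithm of Awerbuch et al. [2], with the restart of Gupta and Molinaro [6]. Molinaro [8] studied this combination in a more general model and obtained an additive error of order $m\log m$. Our analysis rests on the inequality
$$(x+1)^{q-1}\le x^q+\kappa^q\qquad(x\ge0).\tag{2}$$
For $x\ge\kappa$ we have $(1+1/x)^{q-1}\le e^{q/\kappa}=\kappa\le x$, so $(x+1)^{q-1}\le x^q$. For $x<\kappa$ it follows that $(x+1)^{q-1}\le(\kappa+1)^{q-1}\le\kappa^q$. This proves (2).

**Proof of Theorem 2.** Scaling all sizes does not change the algorithm's choices, so assume $\mathrm{OPT}=1$. Consider either half of the input on its own. It is a uniformly random sequence of at most $h$ distinct jobs. Put
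$$\Phi=\sum_i\,(x_i^q+\kappa^q).$$

Fix an optimal schedule, and suppose it puts job $j$ on machine $i$, so that $p_{ij}\le1$. If $j$ arrives next, then by the greedy choice and (2), $\Phi$ increases by at most
$$(x_i+p_{ij})^q-x_i^q\ \le\ q\,p_{ij}(x_i+1)^{q-1}\ \le\ q\,p_{ij}(x_i^q+\kappa^q).$$
The optimal loads are at most $1$, so these bounds sum to at most $q\Phi$ over all jobs.

Given the earlier jobs of this half, the next job is uniform among at least $n-h+1\ge h$ jobs. So each step multiplies $\mathbb E\Phi$ by at most $1+q/h$. Initially $\Phi=m\kappa^q=(e\kappa)^q$, so at the end of the half $\mathbb E\Phi\le(e^2\kappa)^q$. By Jensen's inequality,
$$\mathbb E\max_i x_i\le(\mathbb E\Phi)^{1/q}\le e^2\kappa.$$
Adding the two halves proves the theorem. ∎

**Comparison with [7].** Both proofs compare the greedy choice with the optimal one and average over the remaining jobs. The proof in [7] uses a softmax potential and estimates on the stability of its gradient. That potential depends on the scale, so their algorithm also needs a guess-and-double scheme driven by an offline approximation algorithm. Here inequality (2) replaces the gradient estimates, and scale invariance removes the guessing.

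## 4. The lower bound is tight on trees

This section proves Theorem 3. Let $K=\lceil\sqrt{\log m}\,\rceil$.

The *eccentricity* of a vertex in a forest is the number of edges in a longest path starting at it. When an edge is about to be added to a growing forest, the *eccentricity rule* picks its endpoint of smaller current eccentricity, breaking ties by name. The endpoints lie in different components, so adding the edge strictly increases the eccentricity of the picked endpoint. Hence:

> $(*)$ The number of times a vertex has been picked is at most the length of a longest path in the current forest.

**Algorithm.** Apply the rule in the forest of all arrived edges, and say that the picked endpoint is *nominated*. If it has been nominated fewer than $6K$ times before, orient the edge towards it. Otherwise call the edge an *overflow* edge, and orient it towards the endpoint picked by the rule in the forest of overflow edges alone.

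The use of a threshold with a fallback rule is similar in spirit to [4]. By $(*)$, every load is at most $6K$ plus the length of a longest path of overflow edges. We show that this length is likely to be below $8K$.

**Set-up.** Root each component of the input forest. Every path is a union of at most two upward paths, and there are at most $m$ upward paths of any given length. Generate the order by giving the edges independent uniform arrival times in $[0,1]$. Call an edge *early* if its time is at most $\tau=2^{-K}$, and *late* otherwise.

Let $H_u(t)$ be the length of a longest downward path from $u$ whose edges have all arrived by time $t$. Suppose the edge from $v$ to a child $u$ arrives at time $t$. Call it a *record* of $v$ if $H_u(t)>H_w(t)$ for every child $w$ whose edge to $v$ arrived earlier.

Just before this arrival, $u$ has eccentricity $H_u(t)$, while $v$ has eccentricity at least $1+H_w(t)$ for each such $w$. So **a child edge that nominates $v$ is a record of $v$**.

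Let $R_v$ be the number of late records of $v$, and call $v$ *heavy* if $R_v>2K$. This event depends only on the times of edges below $v$. The next lemma adapts Rényi's classical argument on records [10] to a ranking that changes with time.

**Lemma.** Given the times of all edges other than the child edges of $v$, the probability that $v$ is heavy is at most $2^{-K-1}$.

*Proof.* The conditioning fixes the function $H_u$ for every child $u$ of $v$. Condition also on the set $t_1<\dots<t_d$ of times of the child edges, and let $I$ of these be early.

Reveal which edge has which time, from last to first. The edges at $t_{i+1},\dots,t_d$ determine which of those arrivals are records. Given them, the edge at $t_i$ is uniform among the remaining $i$ edges, and at most one of these would be a record at time $t_i$. So the conditional expectation of $2^{R_v}$ is at most
$$\prod_{i=I+1}^d\Bigl(1+\frac1i\Bigr)=\frac{d+1}{I+1}.$$
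Averaging over $I\sim\mathrm{Bin}(d,\tau)$ gives
$$\mathbb E\,2^{R_v}\le\sum_{i=0}^d\binom{d+1}{i+1}\tau^i(1-\tau)^{d-i}\le\frac1\tau=2^K.$$
By Markov's inequality, $\Pr[R_v\ge2K+1]\le2^{-K-1}$. ∎

Applying the lemma from the bottom up, any $s$ given vertices on an upward path are all heavy with probability at most $2^{-(K+1)s}$.

**Proof of Theorem 3.** Consider two bad events.

1. *Some upward path consists of $2K$ early edges.* This has probability at most $m\,2^{-2K^2}\le1/m$.
2. *Some upward path on $4K$ vertices has a heavy endpoint on each edge.* Split such a path into $2K$ disjoint adjacent pairs, and choose a heavy vertex from each pair. A union bound over paths and choices gives probability at most $m\,2^{2K}\,2^{-(K+1)2K}=m\,2^{-2K^2}\le1/m$.

Suppose neither occurs. Then every path of early edges has length at most $4K-2$. So by $(*)$, early edges nominate each vertex at most $4K-2$ times. A vertex that is not heavy is nominated at most $2K$ more times by late child edges, and at most once more by its parent edge. The total is less than $6K$.

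Every overflow edge therefore has a heavy endpoint. Since the second event does not occur, every path of overflow edges has length less than $8K$. All loads are then at most $14K$. ∎

Loads never exceed $m$, so the expected maximum load is at most $14K+2$. With Theorem 1, this shows that **the optimal random-order competitive ratio on trees and forests is $\Theta(\sqrt{\log m})$**. For general unrelated machines, the gap between Theorems 1 and 2 remains open.
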